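# One ramified prime suffices for the symmetric and alternating groups over every $\mathbb F_q(T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every prime power $q$, each group $S_n$ ($n\ge2$) and $A_n$ ($n\ge3$) is the Galois group of a geometric extension of $\mathbb F_q(T)$ ramified at exactly one prime. This settles the minimal ramification conjecture of Bary-Soroker, Entin and Fehm for these groups. We also prove Abhyankar's arithmetic conjecture on the affine line for the alternating groups in characteristic 2.

## 1. Introduction

Let $q$ be a power of a prime $p$. A *$G$-cover* is a Galois extension of $\mathbb F_q(T)$ with group $G$ that is geometric, meaning that its field of constants is $\mathbb F_q$. Let $r_q(G)$ be the least number of ramified primes of a $G$-cover, where $\infty$ counts as a prime. Let $p(G)$ be the subgroup generated by the Sylow $p$-subgroups, and let $d(\cdot)$ denote the minimal number of generators.

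Bary-Soroker, Entin and Fehm [BEF, Conjecture 1.4] proposed the following analogue of the Boston–Markin conjecture [BM]: for every finite $G\neq1$,
$$r_q(G)=\max\{1,\ d((G/p(G))^{\rm ab})\}.\tag{1}$$
In particular they predict $r_q(S_n)=r_q(A_n)=1$.

### Previous results

* By [BEF, Theorem 3.3 and Corollary 3.4], (1) holds for abelian groups, and its right side is always a lower bound.
* By [BEF, Theorem 1.6], $r_q(S_n)\le2$. Moreover $r_q(S_n)=1$ if $p=2$, or $p=n$, or $p<n-1$, or $q\equiv1\pmod4$, or $q>(2n-3)^2$.
* By [BEF, Theorem 1.7], $r_q(A_n)\le2$ unless $q$ is an odd power of 2. For $p=2$, one has $r_q(A_n)=1$ if $\mathbb F_q\supseteq\mathbb F_4$, or if $10\ne n\ge8$ and $n\equiv0,1,2,6,7\pmod 8$. For $p>n$, their one-prime result for $A_n$ assumes Schinzel's Hypothesis H.
* Entin and Pirani [EP, Theorem 2], completing results of [BEF], proved (1) for odd $p$ and any product of groups $S_{n_i}$, $A_{n_i}$ with all $n_i\ge p$.
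* Shusterman [Sh] and Ellenberg–Shusterman [ES] count minimally ramified $G$-covers for general groups. They require $p\nmid|G|$ and $q$ larger than an inexplicit bound depending on $|G|$.

Infinitely many pairs $(n,q)$ thus remained open in each of three settings: $S_n$ with $p>n$, $A_n$ with $p>n$, and $A_n$ with $p=2$.

### New results

**Theorem A.** For every prime power $q$, we have $r_q(S_n)=1$ for all $n\ge2$ and $r_q(A_n)=1$ for all $n\ge3$. If $p>n$ and the group is nonabelian, then infinitely many primes occur as the unique ramified prime.

**Theorem B.** For every $n\ge5$ there is an $A_n$-cover of $\mathbb F_2(T)$ ramified only at $\infty$.

**Corollary C.** Formula (1) holds for every product of symmetric groups and every $q$.

Abhyankar's arithmetic conjecture [BEF, Conjecture 1.9] says that if $G/p(G)$ is cyclic, then $G$ is the group of a Galois extension of $\mathbb F_q(T)$, not necessarily geometric, unramified outside $\infty$. Among symmetric and alternating groups, the case left open in [EP] is $A_n$ with $p=2$. Theorem B and Remark 11 settle it.

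### Method

Giannoni [Gi] constructs $F$-sets by *Kummer lifting*. He builds one finite configuration of primes subject to a non-$\ell$-th-power condition, then reproduces it at every scale by substituting $X\mapsto X^{\ell^j}$. We apply this idea to the branch locus of a cover. The substitution keeps one branch prime irreducible while it removes the ramification at $\infty$. Such substitutions go back to Hall and Pollack [Po] in work on prime polynomials. Removing tame ramification by base change is Abhyankar's method, and is also used in [BEF].

Giannoni's lifting needs $\ell\mid q-1$, and $4\mid q-1$ when $\ell=2$. We construct covers whose branch prime has degree 2 or 4 and whose inertia at $\infty$ has order $2^i3^j$. Over the residue field of such a prime, both $\ell=2$ and $\ell=3$ satisfy his condition whenever $p\ge5$. Thus no congruence condition on $q$ arises.

## 2. Standard facts

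Let $f\in\mathbb F_q(x)$ be separable of degree $n$. Its *monodromy group* is the Galois group of $f(x)=t$ over $\mathbb F_q(t)$, viewed in $S_n$. Its *geometric* monodromy group is the Galois group over $\overline{\mathbb F}_q(t)$. The latter is transitive, and it is primitive exactly when $f$ is indecomposable over $\overline{\mathbb F}_q$.

The orbits of an inertia group correspond to the points of the fibre, and their lengths are the multiplicities. At a tame prime with residue field $\mathbb F_Q$, inertia is generated by one element $\sigma$, and a Frobenius element $\phi$ satisfies $\phi\sigma\phi^{-1}=\sigma^Q$. So on a $\phi$-stable $\sigma$-orbit, identified with $\mathbb Z/c$, the element $\phi$ acts by
$$y\mapsto Qy+\text{const}.\tag{2}$$
For odd $c$, the sign of (2) is the Jacobi symbol $(Q/c)$, by the Zolotarev–Frobenius lemma.

We use Abhyankar's lemma: tame ramification of index $e$ disappears after a base change whose ramification index is divisible by $e$. We also use that $\overline{\mathbb F}_q(t)$ has no nontrivial tame extension unramified outside one point.

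A primitive subgroup of $S_n$ contains $A_n$ if it contains any of the following:

* **(J1)** a transposition or a 3-cycle (Jordan; see [DM, §3.3]);
* **(J2)** a double transposition, provided $n\ge9$ (Jordan; see [DM, §3.3]);
* **(J3)** a nontrivial cycle with at least three fixed points ([Jo, Corollary 1.3], which uses the classification of finite simple groups).

In any block system, the support of a cycle either lies in one block or is a union of blocks. Hence:

* **(P)** A transitive subgroup of $S_n$ containing a $c$-cycle with $c>n/2$ and $\gcd(c,n)=1$ is primitive.

The next lemma is known (compare Liu–Osserman [LO]).

**Lemma 1.** Suppose $f$ is tame, has at least three geometric branch points, and has exactly one critical point over each. Then its geometric monodromy group is primitive.

*Proof.* Suppose there are blocks of size $b$ with $1<b<n$. Let $e_1,\dots,e_r$ be the lengths of the inertia cycles that move blocks. The intermediate cover has genus 0, so Riemann–Hurwitz gives $\sum(e_i/b-1)=2n/b-2$. This forces $r\ge2$, and
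$$\sum_{i\le r}(e_i-1)=2n-2+(r-2)(b-1).$$
The total ramification of $f$ is $2n-2$. So $r=2$ and there is no other branch point, a contradiction. ∎

## 3. Kummer lifting of covers

In Sections 3–6 we assume $p\ge5$. Call $G$ *good* (for $q$) if infinitely many primes occur as the unique ramified prime of a $G$-cover.

**Proposition 2.** Let $G\ne1$. Let $L/\mathbb F_q(t)$ be a tame $G$-cover, unramified outside $\infty$ and a prime $P$ of degree $d\ge2$. Let $\alpha$ be a root of $P$, and let $e$ be the ramification index at $\infty$. Suppose $a\in\mathbb F_q^*$, $c\in\mathbb F_q$ and a multiple $N$ of $e$ satisfy:

1. $\gamma=(\alpha-c)/a$ is not an $\ell$-th power in $\mathbb F_{q^d}$ for any prime $\ell\mid N$;
2. $q^d\equiv1\pmod4$ if $4\mid N$.

Then the substitution $t=aT^N+c$ gives a $G$-cover of $\mathbb F_q(T)$ ramified at exactly one prime, of degree $dN$.

*Proof.* By the Kummer criterion [La, VI, Theorem 9.1], $X^N-\gamma$ is irreducible over $\mathbb F_{q^d}$. A root $\beta$ satisfies $\alpha\in\mathbb F_q(\beta)$, so it has degree $dN$ over $\mathbb F_q$. Thus $P(aT^N+c)$ is irreducible. Condition 1 also gives $p\nmid N$.

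The extension $\overline{\mathbb F}_q(T)/\overline{\mathbb F}_q(t)$ is tame and unramified outside $c$ and $\infty$. Its intersection with $L\overline{\mathbb F}_q$ is unramified outside $\infty$, hence trivial. So the pullback is a $G$-cover. By Abhyankar's lemma it is unramified at $T=\infty$. Only $P(aT^N+c)$ can ramify, and it must do so since $G\ne1$. ∎

**Lemma 3.** Let $\alpha$ have degree $d\ge2$ over $\mathbb F_q$, and let $\ell$ be a prime dividing $q^d-1$. If $q>1+(d-2)\sqrt q$, then some $(\alpha-c)/a$ is not an $\ell$-th power in $\mathbb F_{q^d}$.

*Proof.* Otherwise a character $\psi$ of order $\ell$ on $\mathbb F_{q^d}^*$ is trivial on $\mathbb F_q^*$ and on every $\alpha-c$. By Weil's theorem for even Dirichlet characters,
$$\sum_{h\text{ monic}}\psi(h(\alpha))u^{\deg h}=(1-u)\prod_{i=1}^{d-2}(1-\omega_iu),\qquad|\omega_i|=\sqrt q.$$
The coefficient of $u$ on the left is $q$. Hence $q\le1+(d-2)\sqrt q$, a contradiction. ∎

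**Corollary 4.** A group $G\ne1$ is good if it has a tame cover of one of the following kinds.

* **(a)** It is unramified outside a prime of degree 2 and a rational point of index $2^i3^j$.
* **(b)** It is unramified outside a prime of degree 4 and a rational point of index 2 or 3, and $q\ge7$.
* **(c)** It has three branch points, all rational. Two have indices $2$ and $2^i3^j$, and the inertia group of the third lies in no subgroup of index 2.

*Proof.* In (a) and (b), move the rational point to $\infty$.

(a) Every element of $\mathbb F_{q^2}\setminus\mathbb F_q$ has the form $(\alpha-c)/a$, so we may take $\gamma$ to generate $\mathbb F_{q^2}^*$. Since $24\mid q^2-1$, Proposition 2 applies to all $N=6^he$.

(b) Apply Lemma 3 with $\ell=e$, and take $N=e^h$.

(c) Move the points to $0,\infty,1$, in this order. Put $t=\nu s^2$ with $\nu\in\mathbb F_q^*$ a nonsquare. This quadratic extension is unramified at $1$, so it is not geometrically contained in the cover. The pullback is therefore a $G$-cover. It is unramified outside $\nu s^2-1$ and $\infty$, so (a) applies. ∎

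## 4. Two families of Padé covers

Let $p>n=m+k$ with $1\le k<m$. A bar denotes conjugation of $\mathbb F_{q^2}/\mathbb F_q$. Choose $z\in\mathbb F_{q^2}$ such that $w=z^2$ is a nonsquare in $\mathbb F_q$. Then $\bar z=-z$. Put
$$\Sigma=\{0,\dots,k\}\cup\{m,\dots,n\},\qquad \Pi_s=\prod_{s'\in\Sigma\setminus\{s\}}(s-s')\in\mathbb F_p^*.$$
Then $\Pi_{n-s}=-\Pi_s$. Lagrange interpolation gives
$$\sum_{s\in\Sigma}g(s)/\Pi_s=0\qquad\text{whenever }\deg g\le2k.\tag{3}$$

We consider two choices of coefficients:
$$\text{(I)}\ \ c_s=\frac z{\Pi_s};\qquad\qquad\text{(II)}\ \ c_s=\frac{s-\rho}{\Pi_s},\quad \rho=\frac{n+z}2.$$
In both cases $c_s\ne0$ and $c_{n-s}=\bar c_s$. Define
$$B=\sum_{s=0}^kc_sX^s,\qquad A=\sum_{s=m}^nc_sX^s=X^n\bar B(1/X),\qquad F=-A/B.$$

**Lemma 5.** The function $F$ has degree $n$, fixes $0,1,\infty$, and has ramification index $m$ at $0$ and at $\infty$. Its other critical points are as follows.

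* In case (I): the point $1$, of index $2k+1$.
* In case (II): the point $1$, of index $2k$, and one point $\lambda$ of index 2. The value $F(\lambda)$ lies in $\mathbb F_{q^2}$ and has norm 1.

*Proof.* Put $E=A+B$ and $W=A'B-AB'=E'B-EB'$. The lowest and highest terms of $W$ are $mc_mc_0X^{m-1}$ and $mc_nc_kX^{m-1+2k}$. Also
$$\operatorname{ord}_1W\ge\operatorname{ord}_1E+\operatorname{ord}_1B-1.\tag{4}$$

In case (I), (3) gives $\operatorname{ord}_1E\ge2k+1$. So $W$ is a constant multiple of $X^{m-1}(X-1)^{2k}$.

In case (II), (3) gives $\operatorname{ord}_1E\ge2k$. So $W$ is a constant multiple of $X^{m-1}(X-1)^{2k-1}(X-\lambda)$, where
$$\lambda=\frac{c_mc_0}{c_nc_k}=\frac{c_0/c_k}{\overline{c_0/c_k}}.$$
Thus $\lambda\bar\lambda=1$. The ratio $c_0/c_k$ is an $\mathbb F_q^*$-multiple of $\rho/(\rho-k)\notin\mathbb F_q$, so $\lambda\ne1$.

In both cases (4) now forces $B(1)\ne0$, so $F(1)=1$. A common root of $A$ and $B$ would be a multiple root of $W$ other than $0$ and $1$, and there is none. So $\deg F=n$. Since $p>n$, the index at a finite point $x$ is $1+\operatorname{ord}_xW$. The index at $\infty$ is $n-k=m$. Finally $A(\lambda)=\lambda^n\overline{B(\lambda)}$, so $F(\lambda)$ has norm 1. ∎

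To descend to $\mathbb F_q$, let $\kappa(x)=(x+z)/(x-z)$ and put
$$f=\kappa^{-1}\circ F\circ\kappa.$$
Since $\bar\kappa=1/\kappa$ and $\bar F(1/X)=1/F(X)$, we have $f\in\mathbb F_q(x)$.

The branch points $0,\infty$ of $F$ become the single prime $P=t^2-w$, whose inertia is generated by an $m$-cycle. The branch point $1$ becomes $t=\infty$. Since $\kappa$ maps $\mathbb P^1(\mathbb F_q)$ onto the elements of norm 1, the value $F(\lambda)$ becomes a rational point.

## 5. Symmetric groups for $p>n$

**Proposition 6.** If $p>n\ge3$, then $S_n$ is good.

*Proof.* **Odd $n$, or even $n\ge10$.** Use family (I), with $k=1$ for odd $n$ and $k=4$ for even $n$. The geometric monodromy group is primitive by Lemma 1. It contains a 3-cycle or an $(n-4)$-cycle, respectively, so it contains $A_n$. Since $m$ is even, it equals $S_n$. The index at $\infty$ is 3 or 9, so Corollary 4(a) applies.

**$n=4$.** The polynomial $x^3(x-1)$ has three rational branch points, with inertia generated by a 2-cycle, a 3-cycle and a 4-cycle. Its group is $S_4$, and Corollary 4(c) applies.

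**$n=8$.** We use the following identity, which comes from Herfurtner's list of elliptic surfaces [He] and can be checked by expansion:
$$4x^2(x^2+8x+10)^3-(2x^4+24x^3+78x^2+56x+27)^2=-27(2x+1)^2(4x+27).$$
Let
$$f=-\frac{4x^2(x^2+8x+10)^3}{27(2x+1)^2(4x+27)}.$$
The quadratic has discriminant 24, and takes the values $10$, $25/4$, $25/16$ at $0$, $-1/2$, $-27/4$. As $p\ge11$, the fibres over $0$ and $\infty$ have types $(3,3,2)$ and $(5,2,1)$.

By the identity, all multiplicities over $1$ are even. Riemann–Hurwitz then shows that this fibre has type $(2,2,2,2)$ and that there is no further branch point. The inertia at $\infty$ contains a 5-cycle and a transposition. So the geometric group is $S_8$ by (P) and (J1), and Corollary 4(c) applies.

**$n=6$.** Let $\theta$ have degree 3 over $\mathbb F_q$, with minimal polynomial $Q$. There is a nonzero pair $A,B\in\mathbb F_q[x]$ of degrees at most 6 with
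$$(x-\theta)^4\mid A-\theta B,$$
since this imposes 12 linear conditions on 14 unknowns. Then $W=A'B-AB'$ has degree at most 10 and is divisible by $Q^3$.

If $W=0$, then $A$ and $B$ are proportional, because $p>6$. Then $Q^4$ divides both, which is impossible. So $\deg W\in\{9,10\}$, and hence $\max(\deg A,\deg B)=6$.

The square of a common prime factor of $A$ and $B$ divides $W$, so that factor could only be $Q$. But then $(x-\theta)^3$ divides $A/Q-\theta B/Q$, which gives $Q^4\mid W$. This is impossible.

So $f=A/B$ has degree 6. It fixes each root of $Q$ and has index 4 there. By Riemann–Hurwitz it has one more critical point, which is simple and rational. By Lemma 1 and (J1), the geometric group is $S_6$.

Move the rational branch point to $\infty$, and let $\alpha$ be a root of the cubic branch prime. Let $\ell$ be a prime factor of the odd number $q^2+q+1$. By Lemma 3, some $\gamma=(\alpha-c)/a$ is not an $\ell$-th power. Multiplying $a$ by the $\ell$-th power of a nonsquare of $\mathbb F_q$ if necessary, we make $\gamma$ a nonsquare as well. Proposition 2 now applies to all $N=2\ell^h$. ∎

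## 6. Alternating groups for $p>n$

We pass from an $S_n$-cover to the fixed field of $A_n$. The difficulty is to keep the branch prime from splitting there.

**Lemma 7.** Let $L/\mathbb F_q(t)$ be a tame $S_n$-cover with exactly three ramified primes:

* $\infty$, with inertia generated by a $2k$-cycle;
* a rational point $b$, with inertia generated by a transposition;
* a prime $P$ whose inertia group lies in $A_n$ and whose decomposition group does not.

Then $L^{A_n}=\mathbb F_q(s)$ is rational. The $A_n$-cover $L/\mathbb F_q(s)$ is unramified outside one prime of degree $2\deg P$ and one rational point of index $k$.

*Proof.* The quadratic subfield is ramified exactly at $b$ and $\infty$, so it is given by $s^2=\delta(t-b)$ with $\delta\in\mathbb F_q^*$. The prime $P$ is inert in it. The new inertia groups are the intersections of the old ones with $A_n$. ∎

The inertness of $P$ will be governed by the following polynomial:
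$$\Delta_n(Z)=\begin{cases}m^2-4-6mZ-3Z^2,& n\ge5\text{ odd},\ m=n-2,\\[2pt] 1+4Z+5Z^2,&n=6,\\[2pt] 5Z^2(Z+2m)^2-2MZ(Z+4m)+M^2,&n\ge8\text{ even},\ m=n-3,\ M=m^2-9.\end{cases}$$

**Lemma 8.** Let $p>n\ge5$. Suppose that $w=z^2$ is a nonsquare in $\mathbb F_q$ and that $\Delta_n(z)$ is a nonsquare in $\mathbb F_{q^2}$. Then $A_n$ is good.

*Proof.* Recall that every element of $\mathbb F_q$ is a square in $\mathbb F_{q^2}$.

**The case $n=6$.** Take $f\in\mathbb F_q[x]$ of degree 6 with $f'=(x^2-w)^2(x-1)$. Integration gives
$$f(z)-f(1)=\tfrac1{30}(1-z)^4\Delta_6(z).$$
This is a nonsquare in $\mathbb F_{q^2}$, so $f(z)\notin\mathbb F_q$. Hence $f(z),f(-z),f(1),\infty$ are distinct branch points. Their inertia cycles have lengths $3,3,2,6$, and the geometric group is $S_6$ by Lemma 1 and (J1).

The quadratic prime with roots $f(\pm z)$ is inert in $s^2=\delta(t-f(1))$ for every $\delta\in\mathbb F_q^*$. Apply Lemma 7 and Corollary 4(b).

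**The case $n\ne6$.** Use family (II), with $k=2$ for odd $n$ and $k=3$ for even $n$. Then $m$ is odd.

*Step 1: $\operatorname{disc}B\in\mathbb F_q^*\cdot\Delta_n(z)$.* Put $u=m+z$. Up to a factor in $\mathbb F_q^*$,
$$B(-X)=\sum_{s=0}^k\binom ks(u+k-2s)\,v_sX^s,\qquad v_0=1,\quad \frac{v_{s+1}}{v_s}=\frac{n-s}{m-s-1}.$$
We may rescale $B$ and $X$ by elements of $\mathbb F_q^*$.

For $k=2$, rescaling gives $(u+2)+2uX+\frac{m^2-1}{m^2-4}(u-2)X^2$. Its discriminant is $4\Delta_n(z)/(m^2-4)$.

For $k=3$, rescaling gives $b_0+3b_1X+3b_2X^2+b_3X^3$, where $b_1=u+1$, $b_2=u-1$ and
$$b_0=\Big(1+\frac4{(m-2)(m+3)}\Big)(u+3),\qquad b_3=\Big(1+\frac4{(m+2)(m-3)}\Big)(u-3).$$
The discriminant is $27(4H_0H_2-H_1^2)$, where, with $V=z(z+2m)$ and $y=m+2z$,
$$H_0=b_0b_2-b_1^2=\frac{4(V+3+y)}{(m-2)(m+3)},\qquad H_2=b_1b_3-b_2^2=\frac{4(V+3-y)}{(m+2)(m-3)},$$
$$H_1=b_0b_3-b_1b_2=\frac{8V}M.$$
Therefore
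$$4H_0H_2-H_1^2=\frac{64\,\big(M(6V+9-y^2)-5V^2\big)}{(m^2-4)M^2}=-\frac{64\,\Delta_n(z)}{(m^2-4)M^2}.$$

*Step 2: a Frobenius element at $P=t^2-w$ is odd.* The residue field is $\mathbb F_{q^2}$, and the fibre over $t=z$ corresponds to the poles of $F$. On the orbit of length $m$, Frobenius has sign $(q^2/m)=1$ by (2). It permutes the other $k$ points as it permutes the roots of $B$. That permutation is odd, since $\operatorname{disc}B$ is a nonsquare.

*Step 3: $F(\lambda)\ne1$.* Otherwise every inertia group would lie in $A_n$. The field cut out by the sign character would be everywhere unramified, hence contained in $\mathbb F_{q^2}(t)$. But $P$ splits in $\mathbb F_{q^2}(t)$, contrary to Step 2.

So $f$ has four distinct branch points, with inertia cycles of lengths $m,m,2k,2$. Its geometric group is $S_n$ by Lemma 1 and (J1). Lemma 7 and Corollary 4(b) finish the proof. ∎

**Lemma 9.** If $p>n\ge5$ and $(q,n)\ne(13,12)$, then an element $z$ as in Lemma 8 exists.

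*Proof.* Write $\Delta=\Delta_n$ and $D=\deg\Delta\in\{2,4\}$. We first check that $\Delta(Z)$ and $\Delta(-Z)$ are coprime, and that $\Delta$ is not a constant multiple of a square.

For $D=2$, all three coefficients are nonzero, and the discriminant is $48(m^2-1)$ or $-4$, which is also nonzero. Both claims follow.

For $D=4$, note that $M=n(n-6)\ne0$. The even and odd parts of $\Delta$ are
$$5Z^4+18(m^2+1)Z^2+M^2\qquad\text{and}\qquad4mZ(5Z^2-2M).$$
At a root of the odd part, the even part equals $M^2$ or $9M(m^2-1)$, and both are nonzero. This gives coprimality. If $\Delta$ were a constant multiple of a square, it would equal $5(Z^2+2mZ+c)^2$ for some $c$. The coefficients of $Z^2$ and $Z$ would give $c=-M/5$ and $c=-2M/5$, a contradiction.

Define $R$ by $R(Z^2)=\Delta(Z)\Delta(-Z)$. Then $R(w)$ is the norm of $\Delta(z)$, so we need a nonsquare $w\in\mathbb F_q$ with $R(w)$ a nonsquare in $\mathbb F_q$.

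The polynomial $R$ has degree $D$, and its leading and constant coefficients are nonzero squares. By the two claims, it is not a square. No nonsquare of $\mathbb F_q$ is a root of $R$, since $\Delta(z)=0$ would imply $\Delta(-z)=0$ by conjugation.

Let $\chi$ be the quadratic character of $\mathbb F_q$. Four times the number of suitable $w$ equals
$$\sum_{w\in\mathbb F_q}(1-\chi(w))(1-\chi(R(w)))=q-\sum_w\chi(R(w))+\sum_w\chi(wR(w)).\tag{5}$$
By Weil's bound, the last sum is at least $-D\sqrt q$. If $R$ is separable, Weil's bound also gives $\sum\chi(R(w))\le(D-2)\sqrt q-1$. If not, then $D=4$ and $R$ is the square of a linear polynomial times a separable quadratic. The sum is then at most 0, so the same bound holds.

Hence (5) is at least $q+1-(2D-2)\sqrt q$. This is positive if $D=2$, and also if $D=4$ and $q\ge37$.

There remain the primes $11\le q\le31$, with $n=8,10,\dots,q-1$. Here
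$$R(w)=\big(5w^2+18(m^2+1)w+M^2\big)^2-16m^2w(5w-2M)^2,$$
with $m=n-3$ and $M=n(n-6)$. The table lists one pair $(w,\,R(w)\bmod q)$ for each $n$, in increasing order of $n$. Both entries of every pair are nonsquares modulo $q$.

| $q$ | $n=8,10,12,\dots$ |
|---|---|
| 11 | (−1, 2), (−1, 6) |
| 13 | (−2, 7), (5, 6); $n=12$ is excluded |
| 17 | (−3, 11), (3, 12), (−3, 11), (−3, 11), (3, 10) |
| 19 | (3, 13), (−1, 10), (−4, 3), (−1, 2), (−1, 12), (−5, 18) |
| 23 | (−2, 15), (−3, 17), (−1, 10), (−3, 10), (−3, 22), (−2, 20), (−2, 22), (−4, 15) |
| 29 | (2, 15), (8, 11), (3, 10), (3, 8), (2, 19), (2, 15), (2, 19), (−2, 8), (2, 26), (−2, 11), (2, 8) |
| 31 | (−1, 23), (−2, 12), (3, 24), (−2, 21), (−1, 27), (−1, 6), (−2, 23), (−1, 21), (−2, 12), (−2, 3), (−1, 12), (−1, 21) |

This covers all cases. ∎

**Proposition 10.** If $p>n\ge4$, then $A_n$ is good.

*Proof.* By Lemmas 8 and 9, only two cases remain.

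For $(q,n)=(13,12)$, take $f=x^{11}(x-1)$. Its three branch points are rational, with inertia cycles of lengths $11,2,12$. Its geometric group is $S_{12}$ by Lemma 1 and (J1). By (2), Frobenius at $t=0$ has sign $(13/11)=-1$. Apply Lemma 7 with $k=6$, and then Corollary 4(a).

For $n=4$, let $A_4$ act on the conic $x_1^2+x_2^2+x_3^2=0$ by sign changes and cyclic permutations. The conic and its quotient are isomorphic to $\mathbb P^1$ over $\mathbb F_q$. The quotient map has three geometric branch points, of indices $2,3,3$, and the first is rational. The other two either form a prime of degree 2 or are both rational. Apply Corollary 4(a) or 4(c), respectively. ∎

## 7. Characteristic 2: proof of Theorem B

### 7.1 The case $n\ne6$

Over $\mathbb F_2$, consider
$$f=x^e(x+1)^a(x^2+x+1)^b,$$
with $e>0$ even and $a,b$ odd integers. Then
$$f'/f=x^2/(x^3+1).$$
The order of $f$ at $x=\infty$ is odd, hence nonzero. So $f$ is branched only over $t=0$ and $t=\infty$. Its only wild point is $x=0$, where the different exponent is $e+2$.

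We choose the exponents as in the table. For even $n$, put $h=n/2$. For odd $n$, put $\beta=1$ if $n\equiv5,7\pmod8$, and $\beta=3$ if $n\equiv1,3\pmod 8$.

| Case | $n$ | $(e,a,b)$ | Orders of zeros | Orders of poles |
|---|---|---|---|---|
| (i) | odd, $\ge5$ | $(4,\ n-4,\ -\beta)$ | $4,\ n-4$ | $n-2\beta,\ \beta,\ \beta$ |
| (ii) | $\equiv2 \bmod 4$, $\ge10$ | $(4,\ 4-h,\ h-2)$ | $4,\ h-2,\ h-2$ | $h+4,\ h-4$ |
| (iii) | $\equiv0\bmod4$, $\ge8$ | $(n,\ 3-h,\ -1)$ | $n$ | $h+1,\ h-3,\ 1,\ 1$ |

In each case $\deg f=n$, and the ramification over $t=\infty$ is tame.

**Step 1: all inertia groups lie in $A_n$.** On a tame orbit, inertia acts through a group of odd order. So we need only consider the orbit of length $e$ of the inertia group $I$ at $t=0$.

Suppose $e=4$. Then $f=x^4+cx^6+x^7+O(x^8)$ for some $c\in\mathbb F_2$, and
$$x^{-8}\big(f(x+yx^2)-f(x)\big)\equiv y^4+cy^2+y\pmod x.$$
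The right side is separable. By Hensel's lemma, $\overline{\mathbb F}_2((x))/\overline{\mathbb F}_2((t))$ is Galois, with four automorphisms $x\mapsto x+yx^2+\cdots$. The coefficient $y$ embeds its group in $(\overline{\mathbb F}_2,+)$.

So $I$ acts on this orbit as the regular Klein four-group, which consists of even permutations. Since $I$ acts on the other orbits through a group of odd order, it contains a double transposition. In case (i) it also contains an $(n-4)$-cycle.

Suppose $e\ge8$. Let $U$ be the complex permutation representation of $I$ on the orbit. By the conductor–discriminant formula [Se, Ch. VI], its Swan conductor is
$$\int_0^\infty\operatorname{codim}U^{I^v}\,dv=(e+2)-(e-1)=3,$$
where $I^v$ is the upper ramification filtration.

If the sign character were nontrivial on $I$, it would be wild, and hence nontrivial on $I^1$ by Hasse–Arf. The orbits of the normal subgroup $I^1$ would all have the same size, at least 2. Then $\operatorname{codim}U^{I^v}\ge e/2$ for $0<v\le1$, so the integral would be at least 4. This is a contradiction.

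**Step 2: the monodromy group over $\mathbb F_2(t)$ lies in $A_n$.** By Step 1, the sign character is everywhere unramified, so it comes from the constant field. It therefore suffices to show that a Frobenius element $\phi$ at the rational point $t=\infty$ is even.

By (2), a rational pole of order $c$ contributes the sign $(2/c)$.

A conjugate pair of poles of odd order $c$ contributes $-1$. Indeed, $\phi$ swaps the two orbits, and $\phi^2$ acts on one of them with sign $(4/c)=1$. So $\phi^2$ has an odd number of cycles on that orbit. Each of them gives one cycle of $\phi$, of even length.

The total signs in cases (i), (ii), (iii) are therefore
$$-\Big(\frac2{n-2\beta}\Big),\qquad\Big(\frac2{h^2-16}\Big),\qquad-\Big(\frac2{(h-1)^2-4}\Big).$$
The lower entries are congruent modulo 8 to $\pm3$, $1$ and $5$, respectively. So all three signs equal $+1$.

**Step 3: the geometric monodromy group contains $A_n$.** In cases (i) and (ii), some fibre consists of two points with coprime multiplicities. If $f=g_1\circ g_2$, the corresponding fibre of $g_1$ has one or two points. Accordingly $\deg g_1$ or $\deg g_2$ divides both multiplicities. So $f$ is indecomposable and the group is primitive.

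Now (J2) settles case (ii), and (J3) settles case (i) for $n\ge7$. For $n=5$, the group is a subgroup of $A_5$ of order divisible by 20, so it is $A_5$.

In case (iii), $h+1$ and $h-3$ are coprime, so the inertia at $\infty$ contains an $(h+1)$-cycle. This cycle fixes $h-1\ge3$ points, and $\gcd(h+1,n)=1$. Apply (P) and (J3).

**Step 4: Kummer substitution.** We now have an $A_n$-cover of $\mathbb F_2(t)$, unramified outside $\{0,\infty\}$, with odd index $N$ at $\infty$. Put $t=T^{-N}$. Since $A_n$ has no nontrivial cyclic quotient, the pullback is an $A_n$-cover. By Abhyankar's lemma it is ramified only at $T=\infty$.

### 7.2 The case $n=6$

Take $f=x^2+x+x^{-4}$. Since $f'=1$, it is branched only over $t=\infty$. The equation $f(x)=t$ reads $x^6+x^5+tx^4+1=0$.

At $t=0$ this polynomial is irreducible over $\mathbb F_2$. At $t=1$ its irreducible factors are $x+1$ and $x^5+x^3+x^2+x+1$. So the monodromy group contains a 6-cycle and a 5-cycle. It is therefore 2-transitive and not contained in $A_6$.

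The inertia group $I$ at $\infty$ has orbits of lengths 4 and 2, belonging to $x=0$ and $x=\infty$. Let $x$ be a root in the first orbit, and normalise the valuation by $v(x)=1$. The other three roots $x(1+y)$ in this orbit satisfy $v(1+y)=0$ and
$$y^3=x^5(1+y)^4(1+xy).$$
Thus $v(y)=5/3$, so the stabiliser of $x$ permutes these three roots transitively.

Hence $I$ is 2-transitive on the first orbit. Since $I$ has a normal Sylow 2-subgroup, it acts there as $A_4$. An element of order 3 in $I$ is then a 3-cycle, so the monodromy group is $S_6$ by (J1).

On $I$, the sign character equals the character of the quadratic local extension at $x=\infty$. That extension has different exponent 2. By Riemann–Hurwitz, the fixed field of $A_6$ has genus 0. It is therefore $\mathbb F_2(T)$, with $T=\infty$ the unique point over $t=\infty$.

Over this field the splitting field has group $A_6$ and is ramified only at $\infty$. It is geometric because $A_6$ has no nontrivial cyclic quotient. This proves Theorem B. ∎

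**Remark 11.** Extending constants gives Theorem B over every $\mathbb F_q$ of characteristic 2. For $n=3,4$, Abhyankar's conjecture is elementary, because constant extensions are allowed. For $A_3$, use $\mathbb F_{q^3}(T)$. For $A_4$, take the Galois closure over $\mathbb F_q(T)$ of $y^2+y=\theta T$, where $\theta\in\mathbb F_{q^3}^*$ has trace zero to $\mathbb F_q$.

## 8. Proofs of Theorem A and Corollary C

*Proof of Theorem A.* A nontrivial geometric extension ramifies somewhere, so only the upper bound is needed.

The abelian groups $S_2$ and $A_3$ are covered by [BEF, Theorem 3.3]. For $p>n$, use Propositions 6 and 10, which also give infinitely many primes. For odd $p\le n$, use [EP, Theorem 2].

For $p=2$, use [BEF, Theorem 1.6] for $S_n$, and Theorem B for $A_n$ with $n\ge5$. For $A_4$ with $\mathbb F_q\supseteq\mathbb F_4$, use [BEF, Theorem 1.7].

It remains to treat $A_4$ when $q$ is an odd power of 2. Then $Q=x^2+x+1$ is irreducible over $\mathbb F_q$. The automorphism $\sigma:x\mapsto1/(x+1)$ has order 3. Its fixed field $K$ is rational, and $\mathbb F_q(x)/K$ is ramified only at $Q$.

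The functions
$$1/Q,\qquad(x^2+1)/Q,\qquad x^2/Q$$
sum to zero and are permuted cyclically by $\sigma$. Each has a simple pole at $Q$ and no other pole. Adjoining a root of $y^2+y=g$ for each of these three functions $g$ gives a geometric $(\mathbb Z/2)^2$-extension of $\mathbb F_q(x)$, ramified only at $Q$. It is Galois over $K$ with group $A_4$, and it is ramified at exactly one prime of $K$. ∎

*Proof of Corollary C.* For $p=2$ this is [BEF, Theorem 1.8]. Let $p$ be odd and $G=\prod_{i=1}^jS_{n_i}$ with all $n_i\ge2$. The right side of (1) equals $j$, and it is a lower bound.

By [EP, Theorem 2], the product of the factors with $n_i\ge p$ has a cover with as many ramified primes as factors. Each remaining factor has a cover ramified at a single new prime. For $n_i\ge3$ this follows from Proposition 6. For $n_i=2$, adjoin the square root of a prime polynomial of even degree.

Covers with disjoint branch loci are linearly disjoint over $\overline{\mathbb F}_q(T)$. So the compositum is a $G$-cover with $j$ ramified primes. ∎
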